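\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[capitalize]{cleveref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\crefname{thm}{Theorem}{Theorems}
\crefname{lem}{Lemma}{Lemmas}
\crefname{prp}{Proposition}{Propositions}
\crefname{cor}{Corollary}{Corollaries}
\crefname{eg}{Example}{Examples}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\defeq}{:\equiv}
\newcommand{\Null}{\mathsf{Null}}
\newcommand{\Tel}{\mathsf{Tel}}
\newcommand{\av}{\mathsf{av}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\glue}{\mathsf{glue}}
\newcommand{\merid}{\mathsf{merid}}
\newcommand{\north}{\mathsf{N}}
\newcommand{\south}{\mathsf{S}}
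\newcommand{\Susp}{\mathsf{Susp}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Ho}{\mathrm{Ho}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\relcat}{relcat}

\title{Descent along homotopy epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Descending a map along a surjection of spaces usually requires an infinite
tower of coherences. We show that along an epimorphism of the homotopy category
one homotopy suffices. It follows that every epimorphism in the homotopy
category of CW complexes is a coequalizer, and that every monomorphism is an
equalizer. This strengthens the theorem of Dyer and Roitberg that the homotopy
category is balanced. We also use the descent theorem to trade suspensions for
joins: if a fibration with connected fibers acquires a section when
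$\Omega^r\Sigma^r$ is applied fiberwise, then its sectional category is at most
$r$, whatever the dimension of the base. We end with upper bounds for the
Lusternik--Schnirelmann category.
\end{abstract}

\maketitle

\section{Introduction}

In 1992 Eldon Dyer and Joseph Roitberg proved that a map of pointed connected
CW complexes is a homotopy equivalence as soon as it is both an epimorphism and
a monomorphism in the homotopy category \cite{DyerRoitberg}; see also
\cite{Dydak}. Such maps had been studied since the work of Hilton and Ganea
\cite{Hilton,Ganea}. Stably they all split, but unstably they do not. The
collapse of a torus onto a $2$-sphere is an epimorphism without a section, and
the Hopf map $S^3\to S^2$ is a monomorphism without a retraction.

The theorem of Dyer and Roitberg leaves open whether these maps have the
universal properties of quotients and subobjects. Suppose that $f:X\to Y$ is a
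homotopy epimorphism, and that $q:X\to K$ identifies any two homotopy classes
that $f$ identifies. Does $q$ factor through $f$? The hypothesis supplies a
single homotopy on $X\times_YX$, with no cocycle condition. In the language of
\cite{KECA}, it says that $q$ is \emph{weakly constant} on the fibers of $f$.
General descent asks for much more: Kraus described the infinite tower of
conditions that is needed \cite{KrausGUP}.

We show in \cref{thm:epi} that the answer is nevertheless positive. In
\cref{thm:mono} we deduce that every homotopy monomorphism is the equalizer of
the two inclusions into its double mapping cylinder. Either statement implies
that the homotopy category is balanced. Both come from the descent theorem
(\cref{thm:descent}), which we prove in homotopy type theory. Its proof makes
no attempt to correct the given homotopy to a cocycle. Instead, it uses a
non-abelian transfer to construct an endomorphism with contractible telescope.

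A second question concerns the size of an unstable obstruction. Scheerer,
Stanley and Tanr\'e approximated the Lusternik--Schnirelmann category from below
by applying $\Omega^r\Sigma^r$ fiberwise to the Ganea fibrations \cite{SST},
and Vandembroucq related these invariants to products with spheres
\cite{Vandembroucq}. The inequalities in the other direction that we know of
either restrict the dimension, so that the Freudenthal suspension theorem
applies, or are rational and rest on the theorem of Hess \cite{Hess}. In
\cref{thm:trade} we prove that a suspension can always be exchanged for a join
with the fiber. This gives the bound on sectional category in \cref{thm:secat}
and the bounds on category in \cref{cor:cat}, which are integral and have no
dimension hypothesis.

As far as we know, neither question has been recorded as a conjecture. We
answer the first completely. For the second we obtain a bound for each finite
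$r$, and we prove the bound on sectional category to be optimal only for $r=1$.

Several ingredients have earlier sources. Telescopes are the classical means of
splitting homotopy idempotents. Sequential colimits of weakly constant maps
were used by van Doorn and by Kraus to construct propositional truncations
\cite{vanDoorn,KrausHIT}, and iterated joins were used for that purpose by
Rijke \cite{RijkeJoin}. Our epimorphisms form a larger class than the
epimorphisms of \cite{BdJR}, which are the acyclic maps.

\section{Preliminaries}

We work in the type theory of \cite{UFP}. We write $p\cdot q$ for the
concatenation of $p:x=y$ and $q:y=z$, and $\fib_f(y)$ for the fiber of $f$ at
$y$. A type $F$ is \emph{connected} if its set truncation $\|F\|_0$ is
contractible, so connected types are merely inhabited. We say that $F$ has
\emph{decidable components} if $\|F\|_0$ has decidable equality.

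The suspension $\Susp F$ has two points $\north$ and $\south$, and an
identification $\merid(a):\north=\south$ for each $a:F$. The join $B\ast F$ is
the pushout of the two projections out of $B\times F$. Its constructors are
$\inl$, $\inr$ and $\glue(b,a):\inl(b)=\inr(a)$. Joins are associative and
commutative up to equivalence, and $\two\ast F\simeq\Susp F$ \cite{Brunerie}.
We write $F^{\ast n}$ for the join of $n$ copies of $F$, so that
$S^{r-1}\simeq\two^{\ast r}$.

\begin{defn}
For a map $g:B\to Z$, the type of \textbf{null-homotopies} of $g$ is
\[
  \Null(g)\defeq\sum_{z:Z}\prod_{b:B}g(b)=z.
\]
We say that $g$ is \textbf{constant} if it is equipped with a null-homotopy,
and \textbf{weakly constant} if it is equipped with identifications
$h(b,b'):g(b)=g(b')$ for all $b,b':B$.
\end{defn}

An identification $(z,\alpha)=(z',\alpha')$ in $\Null(g)$ amounts to $u:z=z'$
together with identifications $\alpha(b)\cdot u=\alpha'(b)$ for all $b:B$.

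For an endomorphism $e:A\to A$, the \textbf{telescope} $\Tel(e)$ is the colimit
of the sequence $A\to A\to\cdots$ in which every map is $e$. We write
$\iota:A\to\Tel(e)$ for the inclusion of the first term. We refer to \cite{SDR}
for sequential colimits.

\begin{lem}\label{lem:tel}
Consider $t:A\to M$ and $s:M\to A$ such that $t\circ s$ is an equivalence, and
let $e$ be homotopic to $s\circ t$. Then there is an equivalence
$j:M\to\Tel(e)$ such that $j\circ t\sim\iota$.
\end{lem}

\begin{proof}
By function extensionality we may assume that $e$ is $s\circ t$. The colimit of
\[
  A\xrightarrow{\ t\ }M\xrightarrow{\ s\ }A\xrightarrow{\ t\ }M
  \xrightarrow{\ s\ }\cdots
\]
is the colimit of the copies of $A$, which is $\Tel(e)$. It is also the colimit
of the copies of $M$. The maps between those are equivalences, so the inclusion
$j$ of the first copy of $M$ is an equivalence.
\end{proof}

To obtain statements about CW complexes we use the simplicial model of type
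theory \cite{KL,LS}. There a family of types over $Y$ is a fibration, a
dependent function is a section, and pushouts and pullbacks are homotopy
pushouts and homotopy pullbacks. Suspensions, joins and telescopes of families
are formed fiberwise. Excluded middle holds in this model \cite{KLlem}, so
every type has decidable components, in any context.

The distinction between existence and mere existence is essential for us. A
family is merely inhabited when its fibers are non-empty, whereas constructing
an element means constructing a section. Each theorem below that constructs an
element from given data therefore turns sections into sections.

\section{Averages}

\begin{defn}
Let $F$ be a type, and let $A_i$ be a family of types indexed by $i:I$. An
\textbf{$F$-average} on this family consists of maps
\[
  \av_i:(F\to A_i)\to A_i
\]
for which there \emph{merely} exists $a:F$ such that $\av_i(t)=t(a)$ for all
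$i$ and $t$. We call such an $a$, with these identifications, an
\textbf{evaluation point}. We usually omit the index $i$.
\end{defn}

Averages can be transported along a family of equivalences. Any point of $F$
gives an average, but we are interested in types $F$ for which no point is
available.

\begin{defn}
A \textbf{meridian} of $F$ is any identification $\sigma:\north=\south$ in
$\Susp F$.
\end{defn}

Given $k,k':K$, a map $t:F\to(k=k')$ determines a map $\hat t:\Susp F\to K$. A
meridian therefore gives an operation
\begin{equation}\label{eq:transfer}
  \sigma_\ast:(F\to(k=k'))\to(k=k'),\qquad
  \sigma_\ast(t)\defeq\ap_{\hat t}(\sigma).
\end{equation}
If $\sigma=\merid(a)$, then $\sigma_\ast(t)=t(a)$.

\begin{lem}\label{lem:meridian-average}
If $F$ is connected and has a meridian $\sigma$, then $\sigma_\ast$ is an
$F$-average on the identity types of any type $K$.
\end{lem}

\begin{proof}
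The type $\Susp F$ is simply connected by \cite[Theorem 8.2.1]{UFP}, so
$\north=\south$ is connected. Since $F$ is merely inhabited, $\sigma$ is merely
of the form $\merid(a)$.
\end{proof}

If $F$ is not connected, a meridian may cross several components. The first one
that it crosses essentially is canonically determined.

\begin{prp}\label{prp:first}
Let $F$ be a type with decidable components, equipped with a meridian $\sigma$.
Then we can construct $c:\|F\|_0$ and a meridian of the connected type
\[
  F_c\defeq\sum_{a:F}|a|=c.
\]
If $\sigma=\merid(a)$, then $c=|a|$.
\end{prp}

\begin{proof}
Call a list of elements of $\|F\|_0$ a \emph{word} if no two consecutive
entries are equal. For $d:\|F\|_0$, let $\tau_d$ be the operation that deletes
the last entry of a word if this entry is $d$, and otherwise appends $d$. It is
an involution that changes the parity of the length. We define a family $W$
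over $\Susp F$ by letting $W(\north)$ be the set of words of even length,
letting $W(\south)$ be the set of words of odd length, and letting transport
along $\merid(a)$ be $\tau_{|a|}$.

Transport of the empty word $\epsilon$ along $\sigma$ gives a word $w$ of odd
length. Let $c$ be its first entry. If $\sigma=\merid(a)$, then $w$ has the
single entry $|a|$, which proves the last claim.

Next we define $\theta_z:W(z)\to\Susp F_c$ by induction on $z:\Susp F$. At both
poles, $\theta$ sends a word to $\south$ if it begins with $c$, and to $\north$
otherwise. For each $a:F$ and each word $v$ of even length we must identify
$\theta_\north(v)$ with $\theta_\south(\tau_{|a|}v)$. If $v$ is not empty, it
has length at least two, so $\tau_{|a|}$ preserves its first entry and we use
reflexivity. If $v$ is empty and $|a|\neq c$, both sides are $\north$ and we
use reflexivity again. If $v$ is empty and $|a|=c$, then $a$ lies in $F_c$ and
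we use $\merid(a)$.

By path induction, $\theta_\north(\epsilon)$ is identified with the value of
$\theta_z$ on the transport of $\epsilon$ along any identification $\north=z$.
For $\sigma$ this gives $\north=\theta_\south(w)=\south$ in $\Susp F_c$.
\end{proof}

\section{Descent}

\begin{thm}[Descent]\label{thm:descent}
Suppose that the identity types of $K$ have an $F$-average, and let $q:F\to K$
be weakly constant. Then we can construct a point $k_0:K$ and a family of maps
\[
  \psi_k:\Big(\prod_{c:F}k=q(c)\Big)\to(k=k_0)
\]
indexed by $k:K$. For each evaluation point $a$ there is moreover an
identification $u:q(a)=k_0$ such that $\psi_k(\gamma)=\gamma(a)\cdot u$ for all
$k$ and $\gamma$.
\end{thm}

\begin{rmk}
We assume nothing about the truncation levels of $F$ and $K$, and the witness
$h$ of weak constancy need not satisfy any equation.
\end{rmk}

\begin{proof}
For $k:K$ put $A_k\defeq\prod_{c:F}k=q(c)$, and define $e_k:A_k\to A_k$ by
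\[
  e_k(\gamma)(c')\defeq\av\big(\lambda c.\,\gamma(c)\cdot h(c,c')\big),
\]
where the average is taken in the type $k=q(c')$. Let $T(k)\defeq\Tel(e_k)$.
Note that no point of $F$ was used in these definitions.

Suppose for the moment that we have an evaluation point $a$. Then $e_k$ is
homotopic to the composite
\[
  A_k\xrightarrow{\ t\ }(k=q(a))\xrightarrow{\ s\ }A_k,
\]
where $t(\gamma)\defeq\gamma(a)$ and $s(v)(c')\defeq v\cdot h(a,c')$. The other
composite $t\circ s$ is concatenation with $h(a,a)$, so it is an equivalence.
By \cref{lem:tel} we obtain a family of equivalences
\begin{equation}\label{eq:rep}
  j_k:(k=q(a))\to T(k)
  \qquad\text{with}\qquad j_k(\gamma(a))=\iota(\gamma).
\end{equation}
In particular $\sum_{k:K}T(k)$ is equivalent to $\sum_{k:K}k=q(a)$, and hence
is contractible.

Contractibility is a proposition, and an evaluation point merely exists.
Therefore $\sum_{k:K}T(k)$ is contractible without the temporary assumption.
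Let $(k_0,x_0)$ be its center. For $x:T(k)$, the contraction gives an
identification $(k,x)=(k_0,x_0)$, and we write $\chi_k(x):k=k_0$ for its first
component. We define $\psi_k\defeq\chi_k\circ\iota$.

For the last claim, let $a$ be an evaluation point. By path induction, the
family of maps
\[
  \chi_k\circ j_k:(k=q(a))\to(k=k_0)
\]
is given by concatenation with its value $u$ at reflexivity. It follows from
\eqref{eq:rep} that $\psi_k(\gamma)=\chi_k(j_k(\gamma(a)))=\gamma(a)\cdot u$.
\end{proof}

\begin{cor}\label{cor:constant}
Let $F$ be a type with decidable components, for instance a connected type. If
$F$ has a meridian, then every weakly constant map $q:F\to K$ is constant.
\end{cor}

\begin{proof}
By \cref{prp:first,lem:meridian-average} we obtain a component $F_c$ and an
$F_c$-average on the identity types of $K$. Apply \cref{thm:descent} to the
restriction of $q$ to $F_c$. For any $b:F$, the map $\psi_{q(b)}$ sends the
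restriction of $h(b,-)$ to an identification $q(b)=k_0$.
\end{proof}

The following form of the descent theorem is the one that we will iterate.

\begin{cor}\label{cor:null}
Suppose that the identity types of $K$ have an $F$-average, and consider maps
$p:F\to K$ and $\nu:F\to\Null(p)$. Then we can construct an element of
$\Null(p)$ that is merely of the form $\nu(a)$.
\end{cor}

\begin{proof}
Write $\nu(c)$ as $(q(c),w(-,c))$, where $w(b,c):p(b)=q(c)$. The map $q$ is
weakly constant, as witnessed by
\[
  h(c,c')\defeq\av\big(\lambda b.\,w(b,c)^{-1}\cdot w(b,c')\big).
\]
Let $k_0$ and $\psi$ be given by \cref{thm:descent}, and consider the element
\[
  n\defeq\big(k_0,\ \lambda b.\,\psi_{p(b)}(w(b,-))\big)
\]
of $\Null(p)$. For an evaluation point $a$ we have $u:q(a)=k_0$ such that
$w(b,a)\cdot u=\psi_{p(b)}(w(b,-))$ for all $b$. These data form an
identification $\nu(a)=n$.
\end{proof}

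\section{Homotopy epimorphisms and monomorphisms}

We write $\Ho$ for the homotopy category of CW complexes, and we call its
epimorphisms and monomorphisms \emph{homotopy epimorphisms} and \emph{homotopy
monomorphisms}. For $f:X\to Y$ we have two projections and two inclusions
\[
  p_0,p_1:X\times_YX\to X,\qquad i_0,i_1:Y\to Y\sqcup_XY.
\]
The homotopy pullback is the total space of the family
$\fib_f(y)\times\fib_f(y)$. The homotopy pushout is the total space of the
family $\Susp\,\fib_f(y)$, and $i_0$ and $i_1$ are the sections given by the
two poles.

\begin{lem}\label{lem:poles}
For any $g:Z\to Y$, a homotopy $i_0\circ g\sim i_1\circ g$ gives a meridian of
$\fib_f(g(z))$ for each $z:Z$.
\end{lem}

\begin{proof}
An identification $(y,\north)=(y,\south)$ in the total space consists of a loop
$l:y=y$ and an identification of the transport of $\north$ along $l$ with
$\south$. Since $\north$ is a section, this transport is identified with
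$\north$.
\end{proof}

\begin{prp}\label{prp:epi}
For a map $f:X\to Y$ the following are equivalent:
\begin{enumerate}
\item The map $f$ is a homotopy epimorphism.
\item The maps $i_0$ and $i_1$ are homotopic.
\item There is a family of meridians of the types $\fib_f(y)$, indexed by
$y:Y$.
\end{enumerate}
In particular, homotopy epimorphisms are stable under homotopy pullback.
\end{prp}

\begin{proof}
Since $i_0\circ f\sim i_1\circ f$, we see that (i) implies (ii), and
\cref{lem:poles} shows that (ii) implies (iii). A homotopy
$u\circ f\sim v\circ f$ is the same as a family of maps
$\fib_f(y)\to(u(y)=v(y))$. Given (iii), the operation \eqref{eq:transfer} turns
it into a homotopy $u\sim v$.
\end{proof}

\begin{eg}\label{eg:hypersurface}
Let $N$ be a closed manifold, and suppose that a closed smooth hypersurface
$M\subset N\times(0,1)$ cuts $N\times[0,1]$ into two pieces $V_0$ and $V_1$,
where $V_i$ contains $N\times\{i\}$. The projections $V_i\to N$ induce a map
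\[
  N\times[0,1]\simeq V_0\sqcup_MV_1\to N\sqcup_MN,
\]
which shows that $i_0\sim i_1$. Thus the projection $M\to N$ is a homotopy
epimorphism. A torus in $\mathbb R^3$ that encloses the origin gives a homotopy
epimorphism $T^2\to S^2$. It has no homotopy section, because $\pi_2(T^2)=0$.
\end{eg}

\begin{eg}\label{eg:hopf}
For the Hopf map $S^3\to S^2$ we have $S^3\times_{S^2}S^3\simeq S^3\times S^1$,
where $p_0$ is the projection and $p_1$ is the multiplication. These maps are
homotopic, because the inclusion of $S^1$ is null-homotopic. However, the
identity of $S^3$ does not factor through $S^2$. So the next theorem fails for
general maps with connected fibers.
\end{eg}

\begin{thm}\label{thm:epi}
Every homotopy epimorphism $f:X\to Y$ is the coequalizer of $p_0$ and $p_1$ in
$\Ho$.
\end{thm}

\begin{proof}
Consider $q:X\to K$ with a homotopy $q\circ p_0\sim q\circ p_1$. This homotopy
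makes the restriction of $q$ to $\fib_f(y)$ weakly constant, as a family
indexed by $y:Y$. By \cref{prp:epi,cor:constant} we obtain a family of
null-homotopies of these restrictions. Such a family is a map $r:Y\to K$ with a
homotopy $q\sim r\circ f$. The homotopy class of $r$ is unique because $f$ is
an epimorphism.
\end{proof}

\begin{thm}\label{thm:mono}
Every homotopy monomorphism $f:X\to Y$ is the equalizer of $i_0$ and $i_1$ in
$\Ho$.
\end{thm}

\begin{proof}
Consider $g:Z\to Y$ such that $i_0\circ g\sim i_1\circ g$. Let
$E\defeq Z\times_YX$, with projections $f':E\to Z$ and $q:E\to X$. By
\cref{lem:poles,prp:epi}, the map $f'$ is a homotopy epimorphism. On
$E\times_ZE$ we have homotopies
\[
  f\circ q\circ p_0\sim g\circ f'\circ p_0\sim g\circ f'\circ p_1
  \sim f\circ q\circ p_1.
\]
Since $f$ is a monomorphism, it follows that $q\circ p_0\sim q\circ p_1$. By
\cref{thm:epi} there is a map $r:Z\to X$ such that $q\sim r\circ f'$. Then
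$f\circ r\circ f'\sim g\circ f'$, and cancelling $f'$ gives $f\circ r\sim g$.
The homotopy class of $r$ is unique because $f$ is a monomorphism.
\end{proof}

\begin{cor}
\cref{thm:epi,thm:mono} also hold in the homotopy category of pointed connected
CW complexes.
\end{cor}

\begin{proof}
We may take all maps to preserve base points strictly. Write $a_0$ for the base
point of the fiber of $f$ over the base point. We point $Y\sqcup_XY$ by $i_0$,
and we use $\merid(a_0)$ to regard $i_1$ as a pointed map.

Consider first a map $f':E\to Z$ of pointed connected complexes whose fibers
are connected and have a family of meridians. By connectedness, the meridian
over the base point is homotopic to the one through the base point of the
fiber. So \eqref{eq:transfer} takes pointed homotopies to pointed homotopies,
and $f'$ is a pointed epimorphism. The space $E\times_ZE$ is connected. If $q$
is pointed and $q\sim r\circ f'$, then the track of the base point makes $r$
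and the homotopy pointed. Hence $f'$ is the pointed coequalizer of $p_0$ and
$p_1$.

If $f$ is a pointed epimorphism, then $i_0\sim i_1$, so its fibers have a
family of meridians. The components chosen by \cref{prp:first} form a non-empty
union of components of $X$, which must be all of $X$. So the previous paragraph
applies to $f$.

Now let $f$ be a pointed monomorphism, and let $i_0\circ g\sim i_1\circ g$ be a
pointed homotopy. The meridian that \cref{lem:poles} gives over the base point
is $\merid(a_0)$. Therefore the components chosen by \cref{prp:first} form a
connected subspace $E$ of $Z\times_YX$ that contains the base point. The second
paragraph applies to $E\to Z$, and we can repeat the proof of \cref{thm:mono}
with this $E$ and with pointed homotopies.
\end{proof}

\section{Suspensions and joins}

We return to type theory, and consider analogues of meridians in higher
dimensions. A map $G:B\ast F\to Z$ has a \emph{transpose}
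\[
  G^\flat:F\to\Null(G\circ\inl),\qquad
  G^\flat(a)\defeq\big(G(\inr(a)),\ \lambda b.\,\ap_G(\glue(b,a))\big).
\]
Conversely, for $g:B\to Z$ and $t:F\to\Null(g)$, the recursion principle of the
join gives a map $[t]:B\ast F\to Z$ such that $[t]\circ\inl\equiv g$ and
$[t]^\flat=t$.

\begin{lem}\label{lem:transpose}
For any $G:B\ast F\to Z$ there is an equivalence
$\Null(G)\simeq\Null(G^\flat)$.
\end{lem}

\begin{proof}
Use the induction principle of the join on the left, and the description of
identifications between null-homotopies on the right. Both types are then seen
to consist of a point $z:Z$, identifications $\alpha(b):G(\inl(b))=z$ and
$\beta(a):G(\inr(a))=z$, and identifications
$\ap_G(\glue(b,a))\cdot\beta(a)=\alpha(b)$.
\end{proof}

\begin{defn}
Let $P_BF\defeq\Null(\inl:B\to B\ast F)$, and let $\eta:F\to P_BF$ be the
transpose of the identity. A \textbf{$B$-point} of $F$ is an element of $P_BF$
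that is merely of the form $\eta(a)$.
\end{defn}

\begin{eg}\label{eg:spheres}
If $B$ is empty, a $B$-point is a point of $F$. The type $P_\two F$ is
equivalent to the type of meridians of $F$.

More generally, let $r\geq1$ and suppose that $F$ has a point. Then
$\inl:S^{r-1}\to S^{r-1}\ast F$ is constant, and so
\[
  P_{S^{r-1}}F\simeq\Omega^r(S^{r-1}\ast F)\simeq\Omega^r\Susp^rF.
\]
If $F$ is connected, then $\Susp^rF$ is $r$-connected and this loop space is
connected. Connectedness is a proposition, so the conclusion holds without the
choice of a point. Thus for connected $F$, every element of $P_{S^{r-1}}F$ is
an $S^{r-1}$-point.
\end{eg}

\begin{lem}\label{lem:higher-average}
Suppose that $F$ has a $(B\ast\two)$-point $\sigma$. Then for any $g:B\to Z$,
the identity types of $\Null(g)$ have an $F$-average.
\end{lem}

\begin{proof}
Consider first the family of types $\Null(g')$ indexed by the maps
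$g':B\ast\two\to Z$. For $t:F\to\Null(g')$, composition with $[t]$ gives a map
$P_{B\ast\two}F\to\Null(g')$, and we define $\av(t)$ to be its value at
$\sigma$. Its value at $\eta(a)$ is $[t]^\flat(a)=t(a)$, so this is an
$F$-average.

Two elements $n_0,n_1:\Null(g)$ form a map $n:\two\to\Null(g)$. By
\cref{lem:transpose} we have equivalences
\[
  (n_0=n_1)\simeq\Null(n)\simeq\Null([n]:B\ast\two\to Z),
\]
and we transport the average along them.
\end{proof}

\begin{thm}\label{thm:trade}
For any types $B$ and $F$, a $(B\ast\two)$-point of $F$ gives a
$(B\ast F)$-point of $F$.
\end{thm}

\begin{proof}
Let $G$ be the map $\inl:B\ast F\to(B\ast F)\ast F$, and let
$K\defeq\Null(G\circ\inl)$. By \cref{lem:higher-average}, the identity types of
$K$ have an $F$-average. By \cref{lem:transpose} we have an equivalence
\[
  \varepsilon:P_{B\ast F}F\to\Null(G^\flat:F\to K).
\]
Apply \cref{cor:null} with $p\defeq G^\flat$ and
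$\nu\defeq\varepsilon\circ\eta$. We obtain an element of $\Null(G^\flat)$ that
is merely of the form $\varepsilon(\eta(a))$. Its preimage under $\varepsilon$
is a $(B\ast F)$-point.
\end{proof}

\begin{cor}\label{cor:joins}
Let $F$ be connected and let $r\geq1$. Then any element of $P_{S^{r-1}}F$ gives
a null-homotopy of $\inl:F^{\ast r}\to F^{\ast(r+1)}$.
\end{cor}

\begin{proof}
By \cref{eg:spheres} we have a $\two^{\ast r}$-point of $F$. The notion of a
$B$-point is invariant under equivalences of $B$, so we may reorder joins. By
induction on $j\leq r$, \cref{thm:trade} gives an
$(F^{\ast j}\ast\two^{\ast(r-j)})$-point of $F$. The case $j=r$ is the claim.
\end{proof}

\section{Applications in Lusternik--Schnirelmann theory}

Let $f:X\to Y$ be a map of CW complexes. Its \emph{sectional category}
$\secat(f)$ is the least $n$ such that $Y$ is covered by $n+1$ open sets over
which $f$ has homotopy sections. By a theorem of Schwarz \cite{Schwarz}, we
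have $\secat(f)\leq n$ if and only if the fibration with fibers
$\fib_f(y)^{\ast(n+1)}$ has a section $s$. If $s$ can be chosen so that
$s\circ f$ is homotopic to the inclusion of a factor, then the \emph{relative
category} $\relcat(f)$ of Doeraene and El Haouari is at most $n$ \cite{DEH}.
For connected $Y$, the category $\cat(Y)$ is the sectional category of the
inclusion of a point. The join of $n+1$ copies of this inclusion is the $n$-th
Ganea fibration.

We write $Q^r(f)$ for the fibration over $Y$ with fibers
$P_{S^{r-1}}\fib_f(y)$. The fiber $P_{S^{r-1}}F$ is the space of maps from the
$r$-disk to $S^{r-1}\ast F$ that extend the inclusion of the boundary. So
$Q^r(f)$ is the base point free form of fiberwise $\Omega^r\Sigma^r$ used in
\cite{SST,Vandembroucq}.

\begin{thm}\label{thm:secat}
Let $f:X\to Y$ be a map of CW complexes.
\begin{enumerate}
\item If $f$ is a homotopy epimorphism, then $\secat(f)\leq\relcat(f)\leq1$.
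\item If $f$ has connected fibers and $Q^r(f)$ has a section, where $r\geq1$,
then $\secat(f)\leq\relcat(f)\leq r$.
\end{enumerate}
\end{thm}

\begin{rmk}
The torus in \cref{eg:hypersurface} shows that (i) is optimal, and that (ii) is
optimal for $r=1$.
\end{rmk}

\begin{proof}
For (i), let $F$ be a fiber of $f$, with the meridian $\sigma$ given by
\cref{prp:epi}. The map $\inl:F\to F\ast F$ is weakly constant, as witnessed by
\[
  h(a,a')\defeq\sigma_\ast\big(\lambda c.\,\glue(a,c)\cdot\glue(a',c)^{-1}\big).
\]
It is therefore constant by \cref{cor:constant}. For (ii), \cref{cor:joins}
shows that the inclusion of the first factor $F\to F^{\ast(r+1)}$ is constant.
In both cases we have a family of null-homotopies indexed by $Y$. This is a
section $s$ of the fiberwise join, with a homotopy from the inclusion of $X$ to
$s\circ f$.
\end{proof}

\begin{eg}
Let $\xi$ be a real vector bundle over any CW complex. Suppose that the zero
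section and the section at infinity of its fiberwise one-point compactification
are homotopic. By \cref{prp:epi}, the sphere bundle of $\xi$ is a homotopy
epimorphism. Its join with itself is the sphere bundle of $\xi\oplus\xi$, so
$\xi\oplus\xi$ has a nowhere vanishing section.
\end{eg}

\begin{cor}\label{cor:cat}
Let $X$ and $Y$ be connected CW complexes.
\begin{enumerate}
\item If there is a homotopy epimorphism $X\to Y$, then
$\cat(Y)\leq2\cat(X)+1$.
\item Let $n,r\geq1$, and let $g_n$ be the $n$-th Ganea fibration of $Y$. If
$Q^r(g_n)$ has a section, then $\cat(Y)\leq(r+1)(n+1)-1$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), cover $Y$ by two open sets with homotopy sections. Along each section,
pull back a cover of $X$ by $\cat(X)+1$ open sets that are contractible in $X$.
The resulting $2\cat(X)+2$ open sets cover $Y$ and are contractible in $Y$.

For (ii), the fiber $(\Omega Y)^{\ast(n+1)}$ of $g_n$ is connected because
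$n\geq1$. By \cref{thm:secat}, the join of $r+1$ copies of $g_n$ has a section.
This join is the Ganea fibration of index $(r+1)(n+1)-1$.
\end{proof}

In particular, for a connected hypersurface $M$ separating the ends of
$N\times[0,1]$ as in \cref{eg:hypersurface}, we have $\cat(N)\leq2\cat(M)+1$.
This is weaker than the inequality $\cat(N)\leq\cat(M)$ considered by Rudyak
for maps of degree one \cite{Rudyak}, but it needs no relation between
dimension and category.

\section{Conclusion}

Several questions remain. We do not know whether the bound in \cref{thm:secat}
(ii) is attained for $r\geq2$, or whether the factor $r+1$ in \cref{cor:cat}
can be replaced by an additive term. Our bounds grow with $r$, so they say
nothing about sections that exist only after infinitely many suspensions.
Finally, decidability enters the type-theoretic arguments only through
\cref{prp:first}, and we do not know whether \cref{cor:constant} holds without
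it.

\end{document}
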